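# Beyond 98%: lot sizing in multi-stage networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since Roundy's work of 1985–86, the best approximation ratio known for multi-stage lot sizing with constant demand has been $\rho=1/(\sqrt2\ln2)\approx1.02014$. We give a polynomial-time algorithm with a strictly smaller ratio for every acyclic network and every monotone submodular setup cost. For networks of bounded treewidth with additive setup costs, we give a polynomial-time approximation scheme. This class includes one-warehouse multi-retailer, serial, assembly and distribution systems. General networks have no such scheme unless P = NP. All guarantees are relative to the optimum over all policies, stationary or not.

## 1. Introduction

Facilities in an acyclic network supply one another and face constant external demand. Orders incur setup costs, stock incurs holding costs, and shortages are forbidden. The goal is to minimize the long-run average cost. Let OPT be its infimum over all policies.

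**Previous results.** Power-of-two policies achieve the ratio $\rho$ and are therefore called "98%-effective". Roundy proved this for one-warehouse multi-retailer systems [R85] and for general networks [R86]; see also [MM85]. Federgruen, Queyranne and Zheng [FQZ92] extended it to submodular setup costs. Teo and Bertsimas [TB01] gave a proof by randomized rounding.

Better ratios are known relative to restricted classes of policies. Lu and Posner [LP94] gave an approximation scheme for the best stationary-interval policy in a one-warehouse multi-retailer system. Segev [S23, S24] gave schemes for the best fixed-interval policy in the single-stage joint replenishment problem. To my knowledge, no ratio below $\rho$ was known relative to OPT, even for serial or one-warehouse multi-retailer systems.

**New results.**

**Theorem 1.** For arbitrary acyclic networks with monotone submodular setup costs, a deterministic polynomial-time algorithm finds a policy of cost at most $(\rho-10^{-9})\,\mathrm{OPT}$.

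**Theorem 2.** Fix $\varepsilon>0$ and $\tau$. If setup costs are additive and the undirected network has treewidth at most $\tau$, a policy of cost at most $(1+\varepsilon)\,\mathrm{OPT}$ can be found in polynomial time. For one-warehouse multi-retailer systems, the degree of the polynomial does not depend on $\varepsilon$.

**Theorem 3.** For some $\delta>0$, approximating OPT within $1+\delta$ is NP-hard, even for two-level networks with additive setup costs.

The gain in Theorem 1 is tiny, and I have not optimized it. However, no gain at all is possible in a comparison with the classical lower bound LB, on which the proofs of the ratio $\rho$ rest:

**Theorem 4.** The supremum of $\mathrm{OPT}/\mathrm{LB}$ over serial systems is $\rho$.

**Approach.** We transfer two ideas from Segev's work on joint replenishment [S24].

- Only order intervals of comparable size need to be aligned. Distant scales can be aligned cheaply by rounding. This leads to Theorem 2.
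- If comparable intervals are misaligned, the optimal policy itself pays more than the relaxation. Otherwise, there is a better rounding than powers of two. This leads to Theorem 1.

In [S24] there is one joint setup cost and each item has a fixed interval. Lemma 8 below establishes the second idea for submodular costs and arbitrary policies. The better rounding uses the non-stationary gap sequence $3,3,2$ and is found by submodular minimization.

## 2. The model and the lower bound

### Model

Let $V$ be the set of facilities. An arc $i\to i'$ means that one unit of $i'$ consumes $q_{ii'}>0$ units of $i$. Facility $i$ has demand rate $d_i\ge0$ and echelon holding rate $h_i\ge0$. A unit of $i$ is charged at rate $h_i$ from its production until it leaves the system, possibly inside another product. Production is instantaneous.

Ordering at a set $O$ of facilities simultaneously costs $f(O)$. The function $f$ is monotone and submodular, with $f(\emptyset)=0$ and $f(\{i\})>0$, and is given by a value oracle. It is *additive* if $f(O)=\sum_{i\in O}K_i$. All data are rational.

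Following [R86], a *route* is a sequence $r=(i_1,\dots,i_m)$, with arcs $i_{l+1}\to i_l$, whose weight
$$H_r=\tfrac12\, d_{i_1}h_{i_m}\prod_{l<m}q_{i_{l+1}i_l}$$
is positive. A facility on no route is unnecessary or can be stocked for free, so we assume there is none. Write $R[O]$ for the routes contained in $O\subseteq V$, and $V(X)$ for the facilities on a set $X$ of routes. Notation such as $H(X)$ denotes a sum over $X$. Our algorithms never list the routes.

A policy specifies a locally finite set of order times for each facility, including time $0$. Let $O_t$ be the set of facilities ordering at time $t$. Let $p_i(t)$ be the last order of $i$ at or before $t$, and put $p_r=p_{i_m}\circ\dots\circ p_{i_1}$. Material that follows $r$ and meets demand at time $t$ must be produced by time $p_r(t)$. Producing as late as possible attains all these bounds, so order times determine the best order quantities.

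Cutting a policy at time $L$ and repeating it gives a periodic policy, whose cost is the original average cost on $[0,L)$. Hence OPT is the infimum, over periodic policies $A$, of
$$\operatorname{cost}(A)=\frac1L\sum_{t\in[0,L)}f(O_t)+\sum_r2H_r\,\mathbb E_t\,[t-p_r(t)].$$
Here $L$ is the period and $t$ is uniform modulo $L$. We extend periodic policies to the whole real line.

We use two standard facts.

**(F1)** A submodular function on a product of finite chains can be minimized in polynomial time [GLS88]. Submodularity can be checked on pairs of coordinates [T78].

**(F2)** Let $g$ be submodular with $g(\emptyset)=0$. If $\varphi=\sum_X\mu_X\mathbf 1_X$ with $\mu_X\ge0$, then $\int_0^\infty g(\{\varphi>\theta\})\,d\theta\le\sum_X\mu_Xg(X)$ [L83].

### The classical bound

The next lemma is a form of the classical relaxation [R86, FQZ92].

**Lemma 5.** In polynomial time one can find numbers $T_i>0$, with rational squares, having the following property. Put $T_r=\max_{i\in r}T_i$, $k_r=H_rT_r^2$ and $V_y=\{i:T_i\le y\}$. Then $f(O)\ge k(R[O])$ for all $O$, with equality for every $O=V_y$.

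*Proof.* Start with $W_0=\emptyset$. While $W_{l-1}\ne V$, choose $W_l\supset W_{l-1}$ to minimize
$$\lambda_l=\frac{f(W_l)-f(W_{l-1})}{H(R[W_l])-H(R[W_{l-1}])}$$
among sets with positive denominator. The function $O\mapsto H(R[O])$ is supermodular and can be evaluated by dynamic programming on the network. So $W_l$ can be found by (F1) and binary search on the ratio.

Minimality gives $0<\lambda_1\le\lambda_2\le\cdots$. Set $T_i=\sqrt{\lambda_l}$ on $W_l\setminus W_{l-1}$. Then $f(W_l)=k(R[W_l])$ for all $l$. For any $O$, put $O^l=W_{l-1}\cup(O\cap W_l)$. Submodularity and minimality give
$$f(O)\ge\sum_l\big(f(O^l)-f(W_{l-1})\big)\ge\sum_l\lambda_l\,H\big(R[O^l]\setminus R[W_{l-1}]\big)\ge k(R[O]).\qquad\square$$

Define $w_r=2H_rT_r$ and $\mathrm{LB}=\sum_rw_r$.

A *band* is an interval $M=(y,y']$. Put $R_M=\{r:T_r\in M\}$, $V_M=V_{y'}\setminus V_y$ and
$$f_M(O)=f\big(V_y\cup(O\cap V_M)\big)-f(V_y).$$
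This function is monotone and submodular. By Lemma 5, $f_M(V_M)=k(R_M)$ and
$$\sigma_M(X):=f_M(V(X))-k(X)\ge0\qquad(X\subseteq R_M).\tag{1}$$
The function $\sigma_M$ is submodular and vanishes on every set $\{r\in R_M:T_r\le x\}$. Also $f_M(O)\le f(O\cap V_{y'})-f(O\cap V_y)$. Therefore, for disjoint bands,
$$\sum_Mf_M(O)\le f(O).\tag{2}$$

### The excess of a policy

Fix a periodic policy $A$ and a route $r$. Let $\dots<b_n<b_{n+1}<\cdots$ be the jumps of $p_r$. Define the *gaps* $z_n=b_{n+1}-b_n$ and the *lags* $\ell_n=b_n-p_r(b_n)$. Call $[b_n-\ell_n,b_n]$ a *shipment*.

Each facility of $r$ has an order in each shipment, namely its intermediate value in the composition $p_r(b_n)$. Different shipments give different orders, since their final values differ.

Write $\langle\cdot\rangle$ for the sum over one period divided by $L$. Then $\langle z_n\rangle=1$. Each facility of $r$ orders with frequency at least $\nu_r:=\langle1\rangle$. The holding cost of $r$ is $H_r\langle z_n^2+2z_n\ell_n\rangle$. Put
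$$e_r=\frac{\langle(z_n-T_r)^2+2z_n\ell_n\rangle}{2T_r}.$$
Expanding the square gives
$$k_r\nu_r+H_r\langle z_n^2+2z_n\ell_n\rangle=w_r(1+e_r).\tag{3}$$
For a band $M$, define
$$s_M=\frac1L\sum_{t\in[0,L)}f_M(O_t)-\sum_{r\in R_M}k_r\nu_r,\qquad E_M=s_M+\sum_{r\in R_M}w_re_r.$$

**Lemma 6.** We have $s_M\ge0$. For disjoint bands, $\sum_ME_M\le\operatorname{cost}(A)-\mathrm{LB}$. In particular, $\mathrm{LB}\le\mathrm{OPT}$.

*Proof.* The facilities with order frequency above $\theta$ include $V(\{r\in R_M:\nu_r>\theta\})$. So (F2), applied to $f_M$, and (1) give $s_M\ge0$. For the second claim, add bands until all routes are covered, then apply (2) and (3). $\square$

## 3. Separating the scales

Fix an integer $B\ge2$ and a base $u>0$. Put $u_j=uB^j$ and call $M_j=(u_j,u_{j+1}]$ *block* $j$. For $r\in R_{M_j}$, let $x_r=T_r/u_j$.

As in [TB01], we choose the base at random: $u=B^U$ with $U$ uniform on $[0,1)$. Each $x_r$ then has density $1/(x\ln B)$ on $(1,B]$.

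A *pattern* is a subset of $\{0,\dots,B-1\}$ containing $0$. A *block policy* gives each $i\in V_{M_j}$ a pattern $D_i$ and lets it order at the times $u_j(D_i+B\mathbb Z)$.

For any policy $A$, let $\operatorname{cost}_j(A)$ be its setup cost under $f_{M_j}$ plus the holding cost of the routes in $R_{M_j}$. In computing this holding cost, omit from $p_r$ all facilities outside $V_{M_j}$.

**Lemma 7.** $\sum_j\operatorname{cost}_j(A)\le\operatorname{cost}(A)$, with equality for block policies.

*Proof.* Each $p_i$ is nondecreasing and satisfies $p_i(t)\le t$. So omitting facilities can only increase $p_r$. Together with (2), this gives the inequality.

In a block policy, whenever a facility orders, all facilities of lower blocks also order. Hence $\sum_jf_{M_j}(O_t)$ telescopes to $f(O_t)$.

A route of block $j$ contains a facility of block $j$ and none from a higher block. The maps $p_i$ of lower facilities fix $u_j\mathbb Z$ and preserve $\lfloor t/u_j\rfloor$. The maps of block $j$ depend only on $\lfloor t/u_j\rfloor$ and take values in $u_j\mathbb Z$. So omitting the lower facilities does not change $p_r$. $\square$

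**Derandomization.** As $u$ ranges over $[1,B)$, at most $|V|+1$ assignments of facilities to block indices occur. The equality in Lemma 7 holds for each such assignment with any base. With the assignment and patterns fixed, changing $u$ by a factor $1+\zeta$ changes each cost term by at most that factor. We can therefore try every assignment with every $u$ in a geometric grid of ratio $1+\zeta$. This loses at most a factor $1+\zeta$ relative to the expectation.

## 4. Proof of Theorem 1

### 4.1 The separation lemma

The sets on which $\sigma_M$ is known to vanish are initial segments in the order of the $T_r$. We show that a policy of small excess also yields a nearly tight set that approximates a *final* segment.

**Lemma 8.** Fix a periodic policy. Let $\beta/2<\alpha<\beta$, $M=(\beta/2,\beta]$ and $0<\eta\le1/40$. There is a set $X\subseteq R_M$ such that:

1. $\sigma_M(X)\le4\beta E_M/\eta$;
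2. every $r\in X\,\triangle\,R_{(\alpha,\beta]}$ satisfies $\operatorname{dist}(T_r,\{\beta/2,\alpha,\beta\})\le(5\eta+e_r/\eta)\,T_r$.

*Proof.* Put $\omega=(\beta-\alpha)/2$. Let $Q_t$ be the set of routes in $R_M$ having a shipment inside $[t,t+\omega]$. Define
$$\varphi(r)=\Pr_t\,[\,r\in Q_t\cap Q_{t+\beta-\omega}\,].$$
The set $X$ will be a level set of $\varphi$.

*Part 1.* Fix $r\in R_M$ and write $T=T_r$, $e=e_r$. Note that $\omega<T/2$. Put
$$\delta_n=\omega-\min\{z_n,(\omega-\ell_n)_+\}.$$
If $z_n\ge T/2$, then $\delta_n\le\ell_n\le2z_n\ell_n/T$. Otherwise $\delta_n\le T/2\le2(z_n-T)^2/T$. Hence $\langle\delta_n\rangle\le4e$.

The intervals $I_n=[b_n-\omega,\,b_n-\delta_n)$ are disjoint, and $r\in Q_t$ for every $t\in I_n$. Thus $\Pr[r\in Q_t]\ge\omega\nu_r-4e_r$.

Every facility of $V(Q_t)$ orders in $[t,t+\omega]$, so $f_M(V(Q_t))\le\sum_{t'\in[t,t+\omega]}f_M(O_{t'})$. Since $k_r\le\beta w_r/2$, we obtain
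$$\mathbb E\,\sigma_M(Q_t)\le\omega s_M+4\sum_{r\in R_M}k_re_r\le2\beta E_M.$$
As $\sigma_M$ is nonnegative and submodular, $\mathbb E\,\sigma_M(Q_t\cap Q_{t+\beta-\omega})\le4\beta E_M$. By (F2), there is $\theta\in[\eta,2\eta]$ for which $X=\{\varphi>\theta\}$ satisfies part 1.

*Part 2.* Let $\Delta=\operatorname{dist}(T,\{\beta/2,\alpha,\beta\})$ and $\lambda=\Delta/T$. We may assume $\Delta>0$. Consider the windows $[t,t+\omega]$ and $[t+\beta-\omega,t+\beta]$. The set of $t$ for which $b_n$ is in the first and $b_{n+1}$ is in the second has measure $\kappa(z_n)$, where
$$\kappa(z)=\big(\min\{z-\alpha,\ \beta-z\}\big)_+.$$

**Case $T\le\alpha$.** Suppose both windows contain a jump, and let $b_n$ be the last jump in the first. Either $b_{n+1}$ is in the second window, or $[b_n,b_{n+2}]\subseteq[t,t+\beta]$. Therefore
$$\varphi(r)\le\big\langle\kappa(z_n)+(\beta-z_n-z_{n+1})_+\big\rangle\le\big\langle(z_n-\alpha)_++2(\beta/2-z_n)_+\big\rangle.$$
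The last summand is at most $2(|z_n-T|-\Delta)_+\le(z_n-T)^2/(2\Delta)$. Hence $\varphi(r)\le e/\lambda$. If $r\in X$, then $\varphi(r)>\eta$, so $\lambda<e/\eta$.

**Case $T>\alpha$.** Counting the $t\in I_n$ with $t+\beta-\omega\in I_{n+1}$ gives
$$\varphi(r)\ge\langle\kappa(z_n)-\delta_n-\delta_{n+1}\rangle\ge\langle\kappa(z_n)\rangle-8e.$$
Here $3\Delta\le2(T-\alpha)+(\beta-T)<T$, so $\lambda<1/3$. With $v=|z-T|$,
$$\kappa(z)\ge\Delta-v\ge\frac{\lambda z}2-\frac{3v^2}{4\Delta}.$$
The second inequality follows from $\lambda z/2\le\Delta/2+v/6$ and $\Delta/2+3v^2/(4\Delta)\ge\sqrt{3/2}\,v\ge7v/6$. Consequently,
$$\varphi(r)\ge\frac\lambda2-\frac{3e}{2\lambda}-8e.$$
If $r\notin X$, then $\varphi(r)\le2\eta$, so $\lambda\le4\eta+3e/\lambda+16e$. Thus either $\lambda\le5\eta$, or $\lambda\le4\eta+0.6e/\eta+0.4e/\eta$. $\square$

### 4.2 The algorithm

Take $B=8$. Call a pattern *allowed* if it is the union of one set from each of the chains
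$$\{0\}\subset\{0,4\}\subset\{0,2,4\}\subset\{0,1,2,4,5,7\},\qquad\emptyset\subset\{6\}\subset\{3,6\}.$$
Let $\operatorname{sq}(D)$ be the sum of the squared gaps of $D\cup\{8\}$. Given patterns on block $j$, put $D_r=\bigcap_{i\in r\cap V_{M_j}}D_i$ and
$$\Phi_j=\frac1{8u_j}\sum_{s=0}^7f_{M_j}(\{i:s\in D_i\})+\frac{u_j}8\sum_{r\in R_{M_j}}H_r\operatorname{sq}(D_r).$$
All facilities of $r$ order in every slot of $D_r$, so $\operatorname{cost}_j\le\Phi_j$.

The algorithm minimizes $\Phi_j$ over allowed patterns, separately in each nonempty block. Let $\Phi^*$ be the sum of the minima. By Lemma 7, the resulting policy costs at most $\Phi^*$.

**Lemma 9.** This minimization takes polynomial time.

*Proof.* Encode $D_i$ by its positions $(c_i,c_i')$ in the two chains. Order the $c_i$ naturally and the $c'_i$ in reverse. We show that $\Phi_j$ is submodular in this order.

Each setup term applies $f_{M_j}$ to a threshold set of $c$ alone or of $c'$ alone. It is therefore submodular.

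Next, $\operatorname{sq}(D_r)=F(\min_ic_i,\min_ic'_i)$ for a fixed function $F$. Inserting a point at distances $y,y'$ from its neighbors lowers $\operatorname{sq}$ by $2yy'$, and this saving shrinks as the pattern grows. So $F$ is nonincreasing and has increasing differences.

A nonincreasing function of a minimum is submodular, and remains so when both coordinates are reversed. This handles pairs of $c$-coordinates and pairs of $c'$-coordinates. For a mixed pair, reversing one coordinate turns increasing differences into decreasing differences.

Finally, the total route weight with each value of $(\min c_i,\min c_i')$ can be computed by dynamic programming on the network. So $\Phi_j$ can be evaluated, and (F1) applies. $\square$

### 4.3 Two candidate solutions

Fix a periodic policy $A$, and put $\mathcal E=\operatorname{cost}(A)-\mathrm{LB}$. In block $j$, write $P(y)=\{r\in R_{M_j}:x_r\le y\}$. Apply Lemma 8 twice:

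- with $(\alpha,\beta)=(2.7u_j,\,3u_j)$, obtaining $X$ in the band $M'=(1.5u_j,3u_j]$;
- with $(\alpha,\beta)=(3u_j,\,5.4u_j)$, obtaining $Y$ in the band $M''=(2.7u_j,5.4u_j]$.

The table defines two candidates. In slot $0$ the whole block orders. In each other slot, the block's facilities on the listed routes order.

| Slots | Candidate I | Candidate II |
|---|---|---|
| 1, 5, 7 | $P(\sqrt2)$ | $P(\sqrt2)$ |
| 2 | $P(2\sqrt2)$ | $P(2.7)$ |
| 4 | $P(4\sqrt2)$ | $P(2.7)\cup Y$ |
| 3 | $P(\sqrt2)$ | $P(1.5)\cup X$ |
| 6 | $P(2\sqrt2)$ | $P(3)$ |

In each column the first three sets are nested, as are the last two. Hence all patterns are allowed.

The setup cost of a listed set $P(y)$ is $k(P(y))$. For the two other sets, the setup cost exceeds their $k$-value by at most $\sigma_{M'}(X)$ and $\sigma_{M''}(Y)$, respectively. Call these two amounts the *surcharges*. Apart from them, a route listed in the slots $D$, counting slot $0$, contributes to $\Phi_j$ at most
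$$w_r\,\frac{|D|\,x_r^2+\operatorname{sq}(D)}{16x_r}.\tag{4}$$

**Candidate I** is power-of-two rounding. Here (4) equals $w_r\cosh v$, with $v$ uniform on $[-\frac12\ln2,\frac12\ln2]$. Its expectation is $\rho w_r$, so
$$\mathbb E\,\Phi^*\le\rho\,\mathrm{LB}.\tag{5}$$

**Candidate II.** First evaluate (4) as if $X=P(3)\setminus P(2.7)$ and $Y=P(5.4)\setminus P(3)$. The candidates then differ only as follows.

| Range of $x=x_r$ | Pattern I | Pattern II | Change in the numerator of (4) |
|---|---|---|---|
| $(\sqrt2,\,1.5]$ | $\{0,2,4,6\}$ | $\{0,2,3,4,6\}$ | $x^2-2$ |
| $(2.7,\,2\sqrt2]$ | $\{0,2,4,6\}$ | $\{0,3,6\}$ | $6-x^2$ |
| $(2\sqrt2,\,3]$ | $\{0,4\}$ | $\{0,3,6\}$ | $x^2-10$ |
| $(5.4,\,4\sqrt2]$ | $\{0,4\}$ | $\{0\}$ | $32-x^2$ |

Integrating the last column against $dx/x^2$ gives
$$\Big(\tfrac{17}6-2\sqrt2\Big)+\Big(\tfrac{443}{90}-\tfrac7{\sqrt2}\Big)+\Big(\tfrac{19}3-\tfrac9{\sqrt2}\Big)+\Big(\tfrac{1529}{135}-8\sqrt2\Big)=\tfrac{3431}{135}-18\sqrt2<-0.041.$$
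Since $16\ln8<33.3$, the expectation of (4) in this ideal case is at most $(\rho-0.0012)w_r$.

Now account for routes misclassified by $X$ or $Y$. Measured in units of $w_r$, the increases in (4) are as follows.

- An extra slot costs at most $x/16\le3/16$.
- A missing slot 3 costs $(18-x^2)/(16x)<1/4$, since $x>2.7$.
- A missing slot 4 costs $(32-x^2)/(16x)<1/2$, since $x>3$.

So an error in $X$ costs at most $w_r/4$, and an error in $Y$ at most $w_r/2$. If both occur, slot 3 is missing and slot 4 is extra, and the bounds add.

Put $\mu_r=5\eta+e_r/\eta$, which does not depend on $u$. We have $|\ln y|\le2|y-1|$ for $y\ge1/2$. So, by Lemma 8, an error requires $\ln T_r$ to be within $2\mu_r$ of $\ln(\beta/2)$, $\ln\alpha$ or $\ln\beta$, with $T_r$ inside the band. This confines $\ln x_r$ to a fixed set of measure at most $8\mu_r$. Each of the two errors therefore has probability at most $8\mu_r/\ln8<4\mu_r$. By Lemma 6, the expected cost of all errors is at most
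$$3\sum_rw_r\mu_r\le15\eta\,\mathrm{LB}+3\mathcal E/\eta.$$

The surcharges add at most $1.5E_{M'}/\eta+2.7E_{M''}/\eta$ to $\Phi_j$. The bands $M'$ of different blocks are disjoint, and so are the bands $M''$. By Lemma 6, the surcharges total at most $4.2\,\mathcal E/\eta$. Letting $\operatorname{cost}(A)$ tend to OPT gives
$$\mathbb E\,\Phi^*\le(\rho-0.0012+15\eta)\,\mathrm{LB}+\frac{7.2}\eta(\mathrm{OPT}-\mathrm{LB}).\tag{6}$$

Take $\eta=4\cdot10^{-5}$. If $\mathrm{OPT}\le(1+3\cdot10^{-9})\mathrm{LB}$, then (6) gives $\mathbb E\,\Phi^*\le(\rho-6\cdot10^{-5})\mathrm{LB}$. Otherwise, (5) gives $\mathbb E\,\Phi^*\le(\rho-3\cdot10^{-9})\mathrm{OPT}$. Derandomizing with $\zeta=10^{-9}$ proves Theorem 1. $\blacksquare$

## 5. Proof of Theorem 2

The first step holds for every network and every monotone submodular $f$.

**Lemma 10.** For random $u$, the best block policy has expected cost at most $(1+1.5/\ln B)\,\mathrm{OPT}$.

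*Proof.* Fix a periodic policy $A$ and a block $j$. Take the block's orders in a window of length $u_{j+1}$ with a uniformly random starting point. Translate the window to start at $0$. Add an order at $0$ for the whole block, round all order times down to $u_j\mathbb Z$, and repeat periodically.

The original window has expected average cost $\operatorname{cost}_j(A)$. The added order costs at most $k(R_{M_j})$ per period and does not increase holding costs. Rounding does not increase setup costs, by subadditivity.

By induction along a route, the new $p_r(t)$ is at least the old $p_r(t)$ rounded down to $u_j\mathbb Z$. So the holding cost of $r$ rises by at most $2H_ru_j$. Some window therefore yields patterns of cost at most
$$\operatorname{cost}_j(A)+\sum_{r\in R_{M_j}}w_r\Big(\frac{x_r}{2B}+\frac1{x_r}\Big).$$
The bracket has expectation at most $1.5/\ln B$. Sum over the blocks, and use Lemma 7 and $\mathrm{LB}\le\mathrm{OPT}$. $\square$

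Take $B=\lceil e^{1/\varepsilon}\rceil$ and derandomize with $\zeta=\varepsilon$. It remains to minimize each $\operatorname{cost}_j$ within a factor $1+O(\varepsilon)$.

In a one-warehouse multi-retailer system, the retailers are independent once the warehouse's pattern is fixed. Enumeration then solves each block exactly, in time $2^{O(B)}$ times a fixed polynomial. For bounded treewidth, we use dynamic programming with the standard technique of trimming the state space.

**The objective as a sum over paths.** Delete the facilities of higher blocks, and give the full pattern to those of lower blocks. Measure $p_i$ in slots. For additive $f$,
$$\operatorname{cost}_j=\sum_{i\in V_{M_j}}\frac{K_i|D_i|}{u_{j+1}}+u_jH(R_{M_j})+\frac{u_j}B\sum_r2H_r\sum_{s=0}^{B-1}\big(s-p_r(s)\big).$$
The last sum may run over all remaining routes, because routes of lower blocks contribute zero.

In the remaining network, define $h'_i=h_i+\sum_{i'\to i}q_{i'i}h'_{i'}$. Form an acyclic graph with a source, a sink, a node $(i,s)$ for each facility and slot, and these arcs:

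- source $\to(i,s)$, of weight $d_i$;
- $(i,s)\to(i',p_i(s))$, of weight $q_{i'i}$, for each supplier $i'$ of $i$;
- $(i,s)\to$ sink, of weight $h'_i\,(s-p_i(s))$.

The weight of a path is the product of its arc weights. Now $s-p_r(s)$ is the sum of the waits at the facilities of $r$. Hence the double sum above equals the total weight of all source–sink paths. The arcs leaving $(i,s)$ depend only on $D_i$.

**Signatures.** Take a rooted binary tree decomposition of width at most $\tau$, with $N=O(|V|)$ nodes and an empty root bag [B96]. For a node $v$, let $S_v$ be its bag. Let $W_v$ be the set of facilities occurring below $v$ but not in $S_v$.

A *partial solution* at $v$ assigns patterns to $S_v\cup W_v$. Call the source, the sink and the nodes $(i,s)$ with $i\in S_v$ *terminals*. The *signature* of a partial solution records:

- the setup cost of $W_v\cap V_{M_j}$;
- for each ordered pair of terminals, the total weight of the paths between them whose interior is nonempty and uses only facilities of $W_v$.

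All neighbors of $W_v$ lie in $W_v\cup S_v$, and a path visits each facility at most once. So a source–sink path has at most $\tau+2$ maximal segments over $W_v$, each lying between two terminals. Thus, when the patterns outside $W_v$ are fixed, the objective is a polynomial in the signature. It has nonnegative coefficients and degree at most $\tau+2$.

**The dynamic program.** Put $\varepsilon'=\varepsilon/((\tau+2)N)$. Call two partial solutions *equivalent* if they agree on $S_v$ and their signatures agree after rounding positive entries down to powers of $1+\varepsilon'$.

Work upward from the leaves. At $v$, form all consistent combinations of patterns on $S_v$ with solutions kept at the children. Keep one from each equivalence class.

A signature has $O((\tau+1)^2B^2)$ entries and is computable in polynomial time. Its positive entries lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. For fixed $\varepsilon$ and $\tau$, the number of classes and the running time are therefore polynomial.

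For the guarantee, start from an optimal solution and visit the nodes in the same order. At $v$, its current restriction is one of the combinations formed there. Replace that restriction by the kept representative. This changes only patterns in $W_v$, and it multiplies the objective by at most $(1+\varepsilon')^{\tau+2}$. The final solution is kept at the root and costs at most $e^\varepsilon$ times the optimum. Rescaling $\varepsilon$ proves Theorem 2. $\blacksquare$

## 6. Proof of Theorem 3

In *three-terminal cut*, we are given a multigraph with $m$ edges and three terminals $v_0,v_1,v_2$. We seek the least number $c^*$ of edges whose removal separates the terminals pairwise.

For some $\varepsilon_0>0$, estimating $c^*$ within $\pm\varepsilon_0m$ is NP-hard. This follows from the APX-hardness of Max Cut and the reduction of Dahlhaus et al. [DJPSY94], which replaces each edge by a fixed gadget with bounded integer weights. We may assume there are no isolated vertices.

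**Construction.** Fix a small rational $\varepsilon>0$. All $O(\cdot)$ constants below are absolute. Put $\gamma=\varepsilon^3$ and $\theta_l=1+l\gamma$ for $l=0,1,2$.

- Each vertex $v$ is a facility with demand $2$, setup cost $\varepsilon^{-5}\deg v$ and echelon holding rate $0$.
- Each edge $a$ is a facility with no demand, setup cost $1$ and echelon holding rate $\varepsilon^{-5}$. It supplies both endpoints with coefficient $1$.
- At terminal $v_l$, add $\varepsilon^{-7}m$ to the holding rate and $\varepsilon^{-7}m\theta_l^2$ to the setup cost.

Consider a periodic policy. For an endpoint $v$ of $a$, let $b_n$ now denote the orders of $v$, with gaps $z_n$ and lags $\ell_n=b_n-p_a(b_n)$. Put $y_{va}=\langle(z_n-1)^2+2z_n\ell_n\rangle$. For the gaps of $v_l$, put $y_l=\langle(z_n-\theta_l)^2\rangle$. Let $\nu_a$ be the order frequency of $a$. As in (3),
$$\operatorname{cost}=C_0+\sum_a\nu_a+\varepsilon^{-5}\sum_{a}\sum_{v\in a}y_{va}+\varepsilon^{-7}m\sum_ly_l,\tag{7}$$
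where $C_0=4\varepsilon^{-5}m+2\varepsilon^{-7}m\sum_l\theta_l$. We claim that
$$\mathrm{OPT}=C_0+m+c^*\pm O(\varepsilon m).\tag{8}$$
Since $\mathrm{OPT}=O(\varepsilon^{-7}m)$, a $(1+\varepsilon^8)$-approximation would then estimate $c^*$ within $O(\varepsilon m)$. For small $\varepsilon$, this proves the theorem.

**Upper bound in (8).** Take an optimal partition into three parts. Let the vertices in the part of $v_l$ order at $\theta_l\mathbb Z$. Let each edge order whenever an endpoint does. By (7), the cost is at most $C_0+m+c^*+8\varepsilon m$.

**Lower bound in (8).** It suffices to consider policies of cost at most $C_0+3m$. For these,
$$\sum\nu_a\le3m,\qquad\sum y_{va}\le3\varepsilon^5m,\qquad\sum y_l\le3\varepsilon^7.$$
We construct a cut from the values $p_v(t)$ at a uniformly random time $t$.

*Edges.* Call $a=vv'$ *far* if $|p_v(t)-p_{v'}(t)|>\varepsilon^4$. Call it *bad* if, at some endpoint, the current gap exceeds $1+\varepsilon$ or the current lag exceeds $\varepsilon^4$. Each such gap satisfies $z\le\varepsilon^{-4}((z-1)^2+2z\ell)$. So the expected number of bad edges is at most $3\varepsilon m$.

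An edge that is not bad has an order in $[t-1-2\varepsilon,t]$. If it is also far, it has two. Hence $(1+2\varepsilon)\nu_a\ge1+\Pr[a\text{ far}]-2\Pr[a\text{ bad}]$, and
$$\mathbb E\,\#\{\text{far edges}\}\le\sum_a\nu_a-m+O(\varepsilon m).\tag{9}$$

*Terminals.* We show that for distinct terminals $v,v'$,
$$\Pr\big[\,|p_v(t)-p_{v'}(t)|\le\gamma/4\,\big]=O(\varepsilon).\tag{10}$$
Call a gap of $v_l$ *irregular* if it differs from $\theta_l$ by more than $\gamma/8$. Both the frequency of irregular gaps and the fraction of time they occupy are $O(y_l/\gamma^2)=O(\varepsilon)$.

Call an order of $v$ *close* if it is within $\gamma/4$ of an order of $v'$. Let $b<c$ be consecutive close orders, and let $b'\le c'$ be the nearest orders of $v'$, breaking ties to the left. The lengths $c-b$ and $c'-b'$ differ by at most $\gamma/2$.

Suppose that $c-b\le1/(20\gamma)$, and that the $n$ gaps of $v$ in $[b,c]$ and the $n'$ gaps of $v'$ in $[b',c']$ are all regular. Regular gaps are within $3\gamma$ of $1$, so $n,n'\le1/(10\gamma)$. The two lengths are then within $0.3$ of $n$ and $n'$, which forces $n=n'\ge1$. But then the lengths differ by at least $3\gamma/4$, a contradiction.

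So each consecutive pair is either more than $1/(20\gamma)$ apart or can be charged to its own irregular gap. Close orders therefore have frequency at most $20\gamma+O(\varepsilon)$. Regular gaps have length below $2$, so $p_v(t)$ is close with probability $O(\varepsilon)$. This proves (10).

*The cut.* Partition the line by a randomly shifted grid of spacing $\gamma/4$. Remove each edge whose endpoints have their values $p_v(t)$ in different cells. If two terminals share a cell, remove all edges instead. The result always separates the terminals.

An edge that is not far is split by the grid with probability at most $4\varepsilon$. By (9) and (10), $c^*\le\sum_a\nu_a-m+O(\varepsilon m)$. With (7), this proves (8). $\blacksquare$

## 7. Proof of Theorem 4

The upper bound is (5). For the lower bound, fix a small $\varepsilon>0$ and take $n$ stages, with $\varepsilon n$ an integer. Stage $i+1$ supplies stage $i$ with coefficient $1$. Only stage 1 has demand, at rate $2$. Put $K_i=(1+\varepsilon)^i$ and $h_i=1/K_i$. Lemma 5 gives $T_i=K_i$ and $\mathrm{LB}=2n$.

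Fix a periodic policy of cost at most $3n$. For the gaps of the route $(1,\dots,i)$, put $\nu_i=\langle1\rangle$, $Z_i=\langle z^2\rangle$ and $G_i=\langle z\ln z\rangle$. The cost is at least $\sum_ic_i$, where $c_i=T_i\nu_i+Z_i/T_i$. Jensen's inequality gives $-\ln\nu_i\le G_i\le\ln Z_i$, so $|G_i-\ln T_i|\le\ln c_i$.

The jumps of route $i+1$ are a subset of those of route $i$. Insert the missing jumps one at a time. Splitting a gap $z$ into $pz$ and $(1-p)z$ lowers $\sum z^2$ by $2p(1-p)z^2$. It lowers $\sum z\ln z$ by $z\mathcal H(p)$, where $\mathcal H$ is the binary entropy in nats. The standard bound $\mathcal H(p)\le2\ln2\,\sqrt{p(1-p)}$ [L91] gives
$$T_i+\frac{2p(1-p)z^2}{T_i}\ge2z\sqrt{2p(1-p)}\ge2\rho\,z\,\mathcal H(p).$$
Summing over the insertions,
$$T_i(\nu_i-\nu_{i+1})+\frac{Z_{i+1}-Z_i}{T_i}\ge2\rho\,(G_{i+1}-G_i).$$

Choose $a\le\varepsilon n$ and $b>(1-\varepsilon)n$ with $c_a,c_b\le3/\varepsilon$. Summation by parts over $a\le i<b$ gives
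$$c_a+2c_b+\varepsilon\sum_ic_i\ge2\rho\big((b-a)\ln(1+\varepsilon)-2\ln(3/\varepsilon)\big).$$
Hence
$$\frac{\mathrm{OPT}}{\mathrm{LB}}\ge\rho\,(1-2\varepsilon)\frac{\ln(1+\varepsilon)}\varepsilon-O_\varepsilon(1/n).$$
Let $n\to\infty$ and then $\varepsilon\to0$. $\blacksquare$

Unless P = NP, Theorems 1 and 3 place the approximation threshold for general networks strictly between $1$ and $\rho$. Its exact value remains open.
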